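# Locally maximizing billiard orbits by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The billiard map in a convex hypersurface has two generating functions: the chord length $L$, and a function $S$ built from the support function. Bialy and Tsodikovich proved that $L$ and $S$ have the same locally maximizing orbits. We prove this in a few lines and without differentiating, because the two actions are the two partial maxima of one bilinear function. The proof covers every strictly convex $C^1$ table. Independently, we give short proofs of their theorems on general twist maps.

## 1. Introduction

### The main theorem

Call a sequence $q'=(q'_n)_{n\in\mathbb Z}$ a *variation* of $q=(q_n)$ on a finite interval $I\subset\mathbb Z$ if $q'_n=q_n$ for $n\notin I$. For a function $H$ of two variables, the change of action is the finite sum
$$
\Delta_H(q')=\sum_n\big[H(q'_n,q'_{n+1})-H(q_n,q_{n+1})\big].
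$$
The sequence $q$ is *locally maximizing* for $H$ if, for each finite interval $I$, all variations on $I$ sufficiently close to $q$ satisfy $\Delta_H(q')\le0$. When $H$ generates a twist map, the corresponding orbits are called *m-orbits*. Their union is denoted by $\mathcal M_H$.

Let $\Sigma\subset\mathbb R^d$ be a closed strictly convex $C^1$ hypersurface. For $a\ne0$, let $\sigma(a)$ be the point of $\Sigma$ with outer unit normal $a/|a|$. A billiard orbit can be described by its impact points $x_n\in\Sigma$ or by its directions $u_n\in\mathbb S^{d-1}$. The respective generating functions are
$$
L(x,x')=|x'-x|,\qquad S(u,u')=\langle \sigma(u-u'),\,u-u'\rangle .
$$

**Theorem 1.** *For every billiard orbit in $\Sigma$, the sequence $(x_n)$ is locally maximizing for $L$ if and only if $(u_n)$ is locally maximizing for $S$. That is, $\mathcal M_L=\mathcal M_S$.*

### Previous work

For general convex tables, the function $S$ is due to Bialy and Mironov [4] in the plane and to Bialy [2] in higher dimensions. Bialy and Tsodikovich proved Theorem 1 for $C^2$ tables of positive curvature, first in the plane [5] and then in every dimension [6, Theorem 1.4]. I know of no other proof.

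The proof in [6] has four stages.

1. The m-orbits of a twist map are characterized by matrix Jacobi fields [6, Theorems 1.1 and 3.5]. One direction is due to Bialy and MacKay [3].
2. This characterization is translated into inequalities between Lagrangian subspaces [6, Theorem 1.2].
3. The inequalities show that two generating functions have the same m-orbits under a geometric assumption (GA) [6, Theorem 1.3].
4. (GA) is verified for billiards using wave fronts, the Sinai–Chernov formula, and the second derivatives of $L$ and $S$.

### What is new

**Section 2 is a complete proof of Theorem 1 that uses none of these stages.** It consists of one summation by parts and two inequalities. It also removes the assumptions of $C^2$ smoothness and positive curvature.

The bilinear function in the proof is known. Gutkin and Tabachnikov showed that periodic Minkowski billiard orbits are its critical points [7, Proposition 7.3]; see also [1, Lemma 2.2]. Our observation is that maximizing it in either group of variables transfers local maximality from one action to the other.

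The remaining sections are not needed for Theorem 1. They recover the other theorems of [6] at full strength.

- Section 4 proves the general theorem of stage 3 without stages 1 and 2, by moving the vertical subspaces one at a time.
- Section 5 proves the characterizations of stages 1 and 2 without Sturm comparison or monotone matrix sequences.
- Section 6 verifies (GA) for billiards without wave fronts or curvature formulas.

No result of the cited papers is assumed.

## 2. Proof of Theorem 1

The point $\sigma(a)$ is the unique maximizer of $\langle\cdot,a\rangle$ on the compact set $\Sigma$, so it depends continuously on $a\neq0$. Likewise, $a/|a|$ is the unique maximizer of $\langle a,\cdot\rangle$ on the unit sphere. Thus
$$
L(y,y')=\max_{|v|=1}\langle y'-y,v\rangle,\qquad
S(v,v')=\max_{y\in\Sigma}\langle y,v-v'\rangle. \tag{1}
$$
The reflection law says that $u_{n-1}-u_n$ is a positive multiple of the outer normal at $x_n$. So a billiard orbit satisfies
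$$
u_n=\frac{x_{n+1}-x_n}{|x_{n+1}-x_n|},\qquad x_n=\sigma(u_{n-1}-u_n). \tag{2}
$$

Let $y$ be any variation of $x$ in $\Sigma$, and let $v$ be any variation of $u$ in $\mathbb S^{d-1}$. Put
$$
\begin{aligned}
\Phi(y,v)&=\sum_n\big[\langle y_{n+1}-y_n,v_n\rangle-\langle x_{n+1}-x_n,u_n\rangle\big]\\
&=\sum_n\big[\langle y_n,v_{n-1}-v_n\rangle-\langle x_n,u_{n-1}-u_n\rangle\big].
\end{aligned}
$$
The two sums agree by a shift of index in the finitely supported sequence $\langle y_{n+1},v_n\rangle-\langle x_{n+1},u_n\rangle$. By (2), the subtracted terms are $L(x_n,x_{n+1})$ in the first line and $S(u_{n-1},u_n)$ in the second. Hence (1) gives
$$
\Phi(y,v)\le\Delta_L(y),\quad\text{with equality if } v_n=\frac{y_{n+1}-y_n}{|y_{n+1}-y_n|}\text{ for all }n, \tag{3}
$$
$$
\Phi(y,v)\le\Delta_S(v),\quad\text{with equality if } y_n=\sigma(v_{n-1}-v_n)\text{ for all }n. \tag{4}
$$

Suppose that $x$ is locally maximizing for $L$. Given a small variation $v$ of $u$ on $[r,s]$, define $y$ by the formula in (4). By (2), $y$ is a variation of $x$ on $[r,s+1]$, and $y\to x$ as $v\to u$. So for $v$ close enough to $u$,
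$$
\Delta_S(v)=\Phi(y,v)\le\Delta_L(y)\le0 .
$$

Conversely, suppose that $u$ is locally maximizing for $S$. Given a small variation $y$ of $x$ on $[r,s]$, define $v$ by the formula in (3). By (2), $v$ is a variation of $u$ on $[r-1,s]$, and $v\to u$ as $y\to x$. So for $y$ close enough to $x$,
$$
\Delta_L(y)=\Phi(y,v)\le\Delta_S(v)\le0 . \qquad\blacksquare
$$

*Remark.* The roundness of the sphere played no role. Replacing it by another strictly convex hypersurface gives the same theorem for a Minkowski billiard and its dual.

## 3. Twist maps and the second variation

Let $T$ be a $C^1$ symplectic diffeomorphism of a $2m$-dimensional manifold with symplectic form $\omega$. A *generating function* for $T$ refers to cotangent coordinates $(q,p)$ with $\omega=dp\wedge dq$. It is a $C^2$ function $H$ such that
$$
T(q,p)=(q',p')\iff p=-H_1(q,q'),\quad p'=H_2(q,q'),
$$
and such that $H_{12}$ is invertible. Subscripts denote partial derivatives.

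Our arguments are local along one orbit $z_n=(q_n,p_n)$, so we fix a chart around each $q_n$. This covers both settings of [6]: cotangent bundles of tori, and ball bundles over spheres. In the second setting, normal coordinates turn the operators of [6] into the matrices below. Put
$$
h_n^+=H_{11}(q_n,q_{n+1}),\quad h_n^-=H_{22}(q_{n-1},q_n),\quad a_n=h_n^++h_n^-,\quad b_n=H_{12}(q_n,q_{n+1}).
$$
In the coordinates $(dq,dp)$, the differential $dT$ at $z_n$ sends $(\xi,\pi)$ to $(\xi',\pi')$ exactly when
$$
\pi=-h_n^+\xi-b_n\xi',\qquad \pi'=b_n^{\top}\xi+h_{n+1}^-\xi'. \tag{5}
$$
Let $V_n=\{dq=0\}$ be the vertical subspace at $z_n$, and let
$$
\alpha_n=dT(V_{n-1}),\qquad \beta_n=dT^{-1}(V_{n+1}).
$$
By (5), these are the graphs of $h_n^-$ and $-h_n^+$. In particular, both are transversal to $V_n$.

The second variation of the action is the symmetric form
$$
Q(\xi,\eta)=\sum_n\langle(\mathcal J\xi)_n,\eta_n\rangle,\qquad
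(\mathcal J\xi)_n=b_{n-1}^{\top}\xi_{n-1}+a_n\xi_n+b_n\xi_{n+1},
$$
on finitely supported sequences. A *Jacobi field* is any sequence of vectors, or of matrices, with $\mathcal J\xi=0$. Since the $b_n$ are invertible, a Jacobi field with two consecutive zero entries vanishes.

The following fact is standard [8].

**Lemma 2.** *The following are equivalent: the orbit is an m-orbit; $Q$ is negative semidefinite; $Q$ is negative definite.*

*Proof.* By the second derivative test, it suffices to show that a semidefinite $Q$ is definite. If $Q\le0$ and $Q(\xi,\xi)=0$, then $Q(\xi,\cdot)=0$ by the Cauchy–Schwarz inequality. So $\xi$ is a finitely supported Jacobi field, and $\xi=0$. $\blacksquare$

The same proof applies at a critical sequence of any $C^2$ nearest-neighbour action with invertible mixed derivatives, even if its terms depend on $n$.

## 4. Two generating functions of one twist map

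Let $H^{(1)}$ and $H^{(2)}$ generate $T$ in two systems of symplectic coordinates. Let $V^{(i)},\alpha^{(i)},\beta^{(i)}$ be the associated subspaces. The geometric assumption of [6] is the following.

> **(GA)** At each point of $\mathcal M_{H^{(1)}}\cup\mathcal M_{H^{(2)}}$ there is a continuous path of Lagrangian subspaces from $V^{(1)}$ to $V^{(2)}$ that stays transversal to $\alpha^{(1)},\beta^{(1)},\alpha^{(2)},\beta^{(2)}$.

**Theorem 3** ([6, Theorem 1.3]). *(GA) implies $\mathcal M_{H^{(1)}}=\mathcal M_{H^{(2)}}$.*

Use $dT$ to identify all tangent spaces along an orbit with one symplectic space $(E,\omega)$. The vertical subspaces then form a *chain*: a sequence $\Lambda=(\Lambda_n)$ of Lagrangian subspaces of $E$ in which neighbours are transversal. The subspaces $\alpha_n$ and $\beta_n$ become $\Lambda_{n-1}$ and $\Lambda_{n+1}$.

The second variation makes sense for any chain. Let $\xi$ and $\eta$ be finitely supported sequences of cosets $\xi_n,\eta_n\in E/\Lambda_n$. By transversality, $\xi_n$ and $\xi_{n+1}$ meet in a single point $w_n(\xi)\in E$. The difference $w_{n-1}(\xi)-w_n(\xi)$ lies in $\Lambda_n$, and $\omega$ pairs $\Lambda_n$ perfectly with $E/\Lambda_n$. So we can define
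$$
Q_\Lambda(\xi,\eta)=\sum_n\omega\big(w_{n-1}(\xi)-w_n(\xi),\,\eta_n\big).
$$
Up to sign, $Q_\Lambda(\xi,\xi)$ is twice the symplectic area of the closed polygon with vertices $w_n(\xi)$. Thomas [9] uses this form to represent the Maslov index.

Let $Q_\Lambda^{[r,s]}$ be the restriction of $Q_\Lambda$ to sequences supported in $[r,s]$. It depends only on $\Lambda_{r-1},\dots,\Lambda_{s+1}$. The dependence is continuous, because the intersection point of two transversal affine subspaces depends continuously on them.

**Lemma 4.**

(a) *The form $Q_\Lambda$ is symmetric.*

(b) *The kernel of $Q_\Lambda^{[r,s]}$ is isomorphic to $\Lambda_{r-1}\cap\Lambda_{s+1}$.*

(c) *If $\Lambda$ is the chain of verticals of $H$, and $E/\Lambda_n$ is identified with $\mathbb R^m$ by $dq$ at $z_n$, then $Q_\Lambda=Q$.*

*Proof.* (a) Represent $\eta_n$ by $w_n(\eta)$ and sum by parts. The result is
$$
\sum_n\omega\big(w_{n-1}(\eta)-w_n(\eta),\,w_{n-1}(\xi)\big).
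$$
This equals $Q_\Lambda(\eta,\xi)$, since $w_{n-1}(\xi)\in\xi_n$.

(b) A sequence $\xi$ supported in $[r,s]$ is in the kernel exactly when $w_{r-1}(\xi)=\dots=w_s(\xi)$. This says that the cosets $\Lambda_{r-1},\xi_r,\dots,\xi_s,\Lambda_{s+1}$ have a common point. So $w\mapsto(w+\Lambda_n)_{r\le n\le s}$ maps $\Lambda_{r-1}\cap\Lambda_{s+1}$ onto the kernel. This map is injective because $\Lambda_{r-1}\cap\Lambda_r=0$.

(c) By (5), in the coordinates at $z_n$,
$$
w_{n-1}(\xi)=(\xi_n,\ b_{n-1}^{\top}\xi_{n-1}+h_n^-\xi_n),\qquad
w_n(\xi)=(\xi_n,\ -h_n^+\xi_n-b_n\xi_{n+1}).
$$
Their difference is $(0,(\mathcal J\xi)_n)$, and $\omega=dp\wedge dq$. $\blacksquare$

*Proof of Theorem 3.* Take an m-orbit of $H^{(1)}$. Let $A$ and $B$ be the chains of verticals of $H^{(1)}$ and $H^{(2)}$ along it. For each $n$, (GA) gives a path from $A_n$ to $B_n$ that is transversal to $A_{n\pm1}$ and $B_{n\pm1}$.

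Fix $r\le s$. Starting from $\Lambda=A$, move $A_n$ to $B_n$ along its path, one index at a time, for $n=r-1,\dots,s+1$. The neighbours of the moving subspace are always among $A_{n\pm1}$ and $B_{n\pm1}$, so $\Lambda$ remains a chain.

By Lemmas 2 and 4(c), the form $Q_\Lambda^{[r-1,s+1]}$ is negative definite at the start. The subspaces $\Lambda_{r-2}$ and $\Lambda_{s+2}$ never move, so by Lemma 4(b) the form never degenerates. It is therefore negative definite at the end.

At the end, $\Lambda_n=B_n$ for $r-1\le n\le s+1$, so the restriction of the form to $[r,s]$ is $Q_B^{[r,s]}$. Since $r$ and $s$ were arbitrary, $Q_B$ is negative definite, and the orbit is an m-orbit of $H^{(2)}$. The reverse inclusion follows by symmetry. $\blacksquare$

## 5. Characterizations of m-orbits

For Lagrangian subspaces transversal to $V_n$, write $\lambda<\lambda'$ if they are the graphs of symmetric matrices $W$ and $W'$ with $W'-W$ positive definite.

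**Theorem 5** ([6, Theorems 1.1, 1.2 and 3.5]). *For an orbit of a twist map, the following are equivalent.*

(i) *It is an m-orbit.*

(ii) *There are symmetric negative definite matrices $X_n$, $n\in\mathbb Z$, such that*
$$
X_{n+1}=a_{n+1}-b_n^{\top}X_n^{-1}b_n. \tag{6}
$$

(iii) *There is a Jacobi field of invertible matrices $J_n$ such that every $-b_nJ_{n+1}J_n^{-1}$ is symmetric and negative definite.*

(iv) *There are Lagrangian subspaces $\lambda_n$ at $z_n$, transversal to $V_n$, such that $dT(\lambda_n)=\lambda_{n+1}$ and $\alpha_n<\lambda_n<\beta_n$ for all $n$.*

*Proof.* Write $X[\eta]=\langle X\eta,\eta\rangle$, so that
$$
Q(\xi,\xi)=\sum_n\big(a_n[\xi_n]+2\langle\xi_n,b_n\xi_{n+1}\rangle\big).
$$

(i)⇒(ii). We use dynamic programming. Define
$$
X_n[\eta]=\sup\{Q(\xi,\xi):\ \xi\text{ finitely supported},\ \xi_n=\eta,\ \xi_k=0\text{ for }k>n\}.
$$
By Lemma 2, $-Q$ is an inner product. The number $-X_n[\eta]$ is the squared distance from $\eta$, placed at index $n$, to the subspace of sequences supported below $n$. This is the squared norm of an orthogonal projection in the completion. So the formula does define a symmetric matrix $X_n\le0$.

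Splitting off the last entry of $\xi$ gives
$$
X_{n+1}[\eta]=a_{n+1}[\eta]+\sup_\zeta\big(X_n[\zeta]+2\langle\zeta,b_n\eta\rangle\big).
$$
If $X_n\zeta_0=0$ for some $\zeta_0\ne0$, the supremum would be infinite for $\eta=b_n^{-1}\zeta_0$. Hence $X_n<0$. The supremum is attained at $\zeta=-X_n^{-1}b_n\eta$, which gives (6).

(ii)⇒(i). Complete the square, as in [8]. By (6),
$$
Q(\xi,\xi)=\sum_nX_n\big[\xi_n+X_n^{-1}b_n\xi_{n+1}\big]\le0 .
$$
Now apply Lemma 2.

(ii)⇔(iii). Every sequence of invertible matrices $X_n$ can be written as $X_n=-b_nJ_{n+1}J_n^{-1}$ with all $J_n$ invertible: take $J_0=I$ and solve in both directions. For such sequences,
$$
(\mathcal JJ)_{n+1}\,J_{n+1}^{-1}=-b_n^{\top}X_n^{-1}b_n+a_{n+1}-X_{n+1}.
$$
So $J$ is a Jacobi field exactly when (6) holds.

(ii)⇔(iv). The Lagrangian subspaces $\lambda_n<\beta_n$ are the graphs of $X_n-h_n^+$ with $X_n$ symmetric and negative definite. In the notation of (5), we have $(\xi,\pi)\in\lambda_n$ exactly when $X_n\xi=-b_n\xi'$. Hence $dT(\lambda_n)$ is the graph of
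$$
h_{n+1}^--b_n^{\top}X_n^{-1}b_n .
$$
This graph equals $\lambda_{n+1}$ exactly when (6) holds. It automatically lies above $\alpha_{n+1}$, the graph of $h_{n+1}^-$. $\blacksquare$

## 6. Billiards satisfy (GA)

Theorem 1 no longer depends on (GA), but (GA) can also be read off from $\Phi$. The path used below is the one in [6].

**Proposition 6** ([6, Section 5]). *If $\Sigma$ is $C^2$ with positive curvature, then $L$ and $S$ satisfy (GA).*

*Proof.* Take an orbit in $\mathcal M_L=\mathcal M_S$. Arrange the variables of $\Phi$ in one sequence $\dots,y_n,v_n,y_{n+1},v_{n+1},\dots$. Then $\Phi$ is the change of the nearest-neighbour action
$$
\sum_n\big(-\langle y_n,v_n\rangle+\langle v_n,y_{n+1}\rangle\big).
$$
Its mixed derivatives pair $u_n^\perp$ with $T_{x_n}\Sigma$ and with $T_{x_{n+1}}\Sigma$. These pairings are nondegenerate, since chords are transversal to $\Sigma$. By (3), $\Phi\le0$ for small variations. So by Lemma 2, the second variation $R$ of this action is negative definite.

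By (2), every billiard orbit is a critical sequence of this action. A vector of $E$ is an infinitesimal variation $(\xi_k,\eta_k)$ of $(x_k,u_k)$ through orbits, so it is a Jacobi field of $R$. The verticals of $L$ and $S$ are $A_k=\{\xi_k=0\}$ and $B_k=\{\eta_k=0\}$.

Fix $n$, and take a nonzero vector of $A_k$ or $B_k$ with $k\neq n$. Cut its sequence of entries between $\xi_n$ and $\eta_n$. Let $\theta$ be the finite block between the cut and the vanishing entry $\xi_k$ or $\eta_k$, extended by zero. Then $\theta\ne0$, because a nonzero Jacobi field has no two consecutive zero entries.

The sequence $\theta$ satisfies the Jacobi equation at every place of the block except the one next to the cut. There, the term coming from the coupling $-\langle\xi_n,\eta_n\rangle$ is missing. Therefore
$$
\langle\xi_n,\eta_n\rangle=R(\theta,\theta)<0. \tag{7}
$$

Let $\xi_n^\perp$ be the orthogonal projection of $\xi_n$ to $u_n^\perp$. Since $\omega=du\wedge dx$, the pair $(\xi_n^\perp,\eta_n)\in u_n^\perp\times u_n^\perp$ gives linear symplectic coordinates on $E$. In these coordinates, the Lagrangian subspaces
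$$
\{(t\zeta,(1-t)\zeta):\zeta\in u_n^\perp\},\qquad 0\le t\le1,
$$
join $A_n$ to $B_n$. On them, $\langle\xi_n,\eta_n\rangle=t(1-t)|\zeta|^2\ge0$. By (7), they are transversal to $A_k$ and $B_k$ for every $k\ne n$. The case $k=n\pm1$ is (GA). $\blacksquare$
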